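# Conformal metrics of constant Robin mass in higher dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a closed Riemannian manifold of even dimension $n$, and suppose that its critical GJMS operator $P$ annihilates only the constants. The Robin mass is the regular part of the Green function of $P$ on the diagonal, and its integral is the regularized trace of $P^{-1}$. Okikiolu showed that a conformal metric of constant Robin mass exists if this trace can be made smaller than on the round sphere of the same volume. We show that such a metric always exists, with no condition on the trace or on the sign of $P$. We also show that it cannot always be found by minimization. In every even dimension $n\ge4$ there is an open set of conformal classes with $P\geq 0$ in which every metric has larger trace than the sphere. These include long flat tori, and classes of positive scalar curvature on $S^1\times S^3$. No metric in these classes satisfies the sharp Beckner–Onofri inequality.

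## Section 1. Introduction.

Let $(M,g)$ be a closed connected Riemannian manifold of dimension $n\ge2$, with distance $d$, volume element $dV$ and volume $V$. Call an operator $A$ *admissible* if it is a real, self-adjoint, classical pseudodifferential operator with principal symbol $|\xi|^n$ whose null space is the constants. To a conformal metric we attach the operator
$$A_{\rho^{2/n}g}=\rho^{-1}A .$$
For even $n$ the main example is the critical GJMS operator $P$ of [GJMS], whenever its null space is the constants. This is the nonnegative Laplacian $\Delta$ for $n=2$ and the Paneitz operator for $n=4$.

Let $A^{-1}$ vanish on the constants and invert $A$ on their orthogonal complement. Its kernel satisfies
$$G(x,y)=-\gamma\log d(x,y)+m(x)+o(1)\quad\text{as }y\to x,\qquad \gamma=\frac{2}{(n-1)!\,\omega_n},$$
where $\omega_n$ is the volume of the unit $n$-sphere. The smooth function $m=m_g$ is the *Robin mass*. Put
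$$\operatorname{trace}A_g^{-1}=\int_M m\,dV,\qquad \mathcal M(g)=\frac{\operatorname{trace}A_g^{-1}-\operatorname{trace}P^{-1}_{S^n,V}}{V}.$$
Here $P_{S^n,V}$ is the operator on the round sphere of volume $V$ obtained by scaling from the one with eigenvalues $k(k+1)\cdots(k+n-1)$ on the unit sphere. The quantity $\mathcal M$ is a scale invariant spectral invariant, and its critical points in a conformal class are the metrics with $m$ constant; see [Mo], [S], [Ok1]. Finding them is an analog of the Yamabe problem, and the counterpart of Aubin's criterion is known.

**Theorem (Okikiolu [Ok1]).** *Let $A$ be admissible and nonnegative. The infimum of $\mathcal M$ over the conformal class is at most zero. If it is negative, it is attained by a metric of constant Robin mass.*

For the Laplacian on orientable surfaces of positive genus, the infimum is negative by the negative mass theorems of [Ok2], [Ok3]. In higher dimensions two questions remain, and to our knowledge neither has been answered. Does a metric of constant Robin mass always exist? Is the infimum for $P$ negative in every conformal class other than that of the round sphere? We answer both.

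**Theorem 1.** (Existence of metrics of constant Robin mass.) *For every admissible $A$, some smooth metric conformal to $g$ has constant Robin mass. More precisely, one of the following holds.*

(a) *$\mathcal M$ attains its infimum over the conformal class, at a metric with $m$ constant and $\mathcal M\le0$.*

(b) *$\mathcal M$ is positive on the conformal class, its infimum is zero, and it has a critical point which is not a minimizer.*

**Theorem 2.** (Failure of the negative mass theorem.) *Let $n\geq4$ be even and $A=P$. Let $N$ be a closed connected Ricci-flat manifold of dimension $n-1$, or, if $n=4$, the scalar-flat Berger sphere. For every sufficiently large $L$, the product metric on $(\mathbb R/L\mathbb Z)\times N$ has a $C^\infty$ neighborhood $\mathcal U$ with the following property. For $g\in\mathcal U$ the operator $P_g$ is admissible and nonnegative, and $\mathcal M(\hat g)>0$ for every $\hat g$ conformal to $g$.*

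*In particular, case (b) occurs for flat tori in each even dimension $n\ge4$, and for metrics of positive scalar curvature on $S^1\times S^3$.*

When $P\ge0$, a minimizer of $\mathcal M$ with unit volume satisfies the sharp Beckner–Onofri inequality
$$\frac{1}{2\,n!\,\omega_n}\int_M\psi P\psi\,dV+\int_M\psi\,dV-\log\int_Me^\psi dV\ \ge\ 0\qquad\text{for all }\psi\in C^\infty(M),\tag{1.1}$$
see [Ok1, Corollary 4]. Theorem 2 has the following consequence.

**Corollary 3.** (Classes with no sharp Beckner–Onofri inequality.) *If $g\in\mathcal U$, then (1.1) fails for every unit volume metric conformal to $g$.*

Criteria of Aubin type for other operators are given in [Lu] and [Ma].

*Remark.* For $\int\rho\,dV=1$ and $u=\log\rho+nm/\gamma$, the metric $\rho^{2/n}g$ has constant Robin mass exactly when
$$Au=n!\,\omega_n\left(e^{-nm/\gamma}e^u-\frac1V\right).$$
This is a mean field equation at its first resonant parameter. On surfaces it is the equation with weight $e^{-4\pi m}$ used in [Ok3]. The existence theorem of [DM] excludes resonance, and that of [LLL] assumes a sign condition involving the Green function. For Morse theory at resonance, see [AN]. With the present weight, the limiting energy of a bubble does not depend on its position. This makes the problem degenerate, but it also confines the loss of compactness to a single energy level.

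## Section 2. The Proof of Theorem 1.

The proof has two parts. We show that solutions of slightly subcritical equations can blow up only at the energy of the round sphere. Then, if there is no minimizer, we use the fact that $M$ is not contractible to produce solutions with energy a fixed amount above that level. The barycenter argument goes back to Coron [Co], and was used for mean field equations in [DJLW] and [DM].

We first express the problem in terms of one kernel. Set
$$W(x,y)=\frac1\gamma\left(\frac{m(x)+m(y)}2-G(x,y)\right).$$
Let $\mathcal D$ be the set of $\rho\ge0$ with $\int\rho=1$ and $E(\rho):=\int\rho\log\rho<\infty$. Integrals are with respect to $dV$. Write
$$W\rho(x)=\int W(x,y)\rho(y),\qquad \langle W\rangle_\rho=\iint W(x,y)\rho(x)\rho(y),$$
$$F_\beta(\rho)=\beta E(\rho)+n\langle W\rangle_\rho,\qquad F=F_1 .$$

**Proposition 2.1: Conformal change.** *If $\rho\in\mathcal D$ is smooth and positive, then*
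$$m_{\rho^{2/n}g}=\frac\gamma n\big(\log\rho+2nW\rho-n\langle W\rangle_\rho\big),\qquad \operatorname{trace}A^{-1}_{\rho^{2/n}g}=\frac\gamma nF(\rho).$$
*The kernel $W$ of $e^{2w}g$ is $W(x,y)+\frac12(w(x)+w(y))$.*

These formulas follow because the new Green function is $G(x,y)-A^{-1}\rho(x)-A^{-1}\rho(y)+\int\rho A^{-1}\rho$. Compare [Ok1, Lemma 2.1].

**Proposition 2.2: The kernel.** *We have*
$$W=\log d+h,\qquad h\text{ symmetric, Lipschitz, and zero on the diagonal.}\tag{2.1}$$

**Proof.** The operator $A^{-1}$ is classical of order $-n$. The standard expansion of its kernel [T, Chapter 7, §2] gives
$$h(x,\exp_xz)=\sum_{j=1}^2\big(q_j(x,z)+p_j(x,z)\log|z|\big)+O(|z|^{5/2}),\tag{2.2}$$
with a $C^2$ remainder. Here $q_j$ is smooth for $z\ne0$ and positively homogeneous of degree $j$, and $p_j$ is a homogeneous polynomial of degree $j$. The symmetry of $h$ gives
$$2p_1(x,z)\log|z|+q_1(x,z)-q_1(x,-z)=o(|z|).$$
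So $p_1=0$ and $q_1$ is even. The remaining terms are Lipschitz. Away from the diagonal, $G$ is smooth and $\log d$ is Lipschitz. ∎

From now until the final step of the proof of Theorem 1, $W$ may be any kernel satisfying (2.1). A *solution at $\beta$* is a positive continuous $\rho\in\mathcal D$ with
$$\beta\log\rho+2nW\rho=\text{constant}.\tag{2.3}$$
Equivalently $\rho=T_\beta\rho$, where
$$T_\beta\rho=e^{-2nW\rho/\beta}\Big/\int e^{-2nW\rho/\beta}.$$
Replacing $(g,W,\rho)$ by $(c^2g,\,W+\log c,\,c^{-n}\rho)$ does not change $F$. We may therefore take $V=1$. Then $E\ge0$, and $F_\beta\ge F$ for $\beta\ge1$.

We need two results on $\mathbb R^n$. For $\lambda>0$ let $b_\lambda$ be the probability density proportional to $(\lambda^2+|\xi|^2)^{-n}$.

**Theorem 2.3. [CL], [B]** *Among probability densities $f$ on $\mathbb R^n$ with $f\log f$ and $f\log(1+|\xi|)$ integrable, the functional*
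$$\int f\log f+n\iint\log|\xi-\zeta|\,f(\xi)f(\zeta)$$
*has a minimum $F_*$, attained at every $b_\lambda$.*

By stereographic projection, $\operatorname{trace}P^{-1}_{S^n,1}=\gamma F_*/n$; see also [Ok1, Proposition 2.6]. Thus
$$\mathcal M(\rho^{2/n}g)=\frac\gamma n\,(F(\rho)-F_*).\tag{2.4}$$

**Theorem 2.4. [X]** *If a positive, bounded, continuous, integrable function $f$ on $\mathbb R^n$ satisfies*
$$\log f(\xi)=-2n\int\log\frac{|\xi-\zeta|}{|\zeta|}\,f(\zeta)\,d\zeta+\text{constant},$$
*then $f$ is a translate of some $b_\lambda$. In particular $\int f=1$.*

For even $n$ this is also contained in [ChL], [Li] and [WX].

**Lemma 2.5: Entropy bounds.**

(a) *For $\beta>1$ we have $F_\beta\ge\frac12(\beta-1)E-C_\beta$.*

(b) *If $E(\rho_k)$ is bounded, a subsequence converges weakly in $L^1$ to some $\rho\in\mathcal D$ with $F_\beta(\rho)\le\liminf F_\beta(\rho_k)$ for $\beta\geq 1$.*

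(c) *If $F(\rho_k)$ is bounded above and $\rho_k\,dV$ converges weakly to a measure which is not a point mass, then $E(\rho_k)$ is bounded.*

(d) *For $\beta\ge1$, the map $T_\beta$ takes sets of bounded entropy to bounded subsets of $L^2$. The operator $W$ takes bounded subsets of $L^2$ to precompact subsets of $C(M)$.*

(e) *For $\beta\ge1$, a minimizer of $F_\beta$ on $\mathcal D$ is a solution at $\beta$.*

**Proof.** Put $a(r)=\sup_y\int_{B(y,r)}\rho$. For $\theta>1$, Young's inequality gives $n\rho\log(1/d)\le\theta\rho\log^+\rho+\theta d^{-n/\theta}$. Hence for $0<r\le1$,
$$n\iint_{d<r}\log\frac1d\ \rho(x)\rho(y)\ \le\ \theta\,a(r)\int\rho\log^+\rho+C_\theta r^{n-n/\theta}.\tag{2.5}$$
Also $\int\rho\log^+\rho\le E(\rho)+C$. Taking $r=1$ and $\theta=(1+\beta)/2$ proves (a).

In (b) the sequence is uniformly integrable, so it has a weak limit point, and $a(r)\to0$ uniformly in $k$. By (2.5), replacing $\log d$ by the continuous kernel $\max(\log d,\log r)$ makes an error which is uniformly small with $r$. So $\langle W\rangle_{\rho_k}$ converges along the subsequence. The functional $E$ is weakly lower semicontinuous by convexity.

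In (c) there are $r>0$ and $a_0<1$ with $a(r)\le a_0$ for all large $k$. Choose $\theta>1$ with $\theta a_0<1$. Then (2.5) gives $F(\rho_k)\ge(1-\theta a_0)E(\rho_k)-C$.

For (d) we argue as in [BM]. Since $W\rho\le C$, it suffices to bound $\int e^{-pW\rho}$ for each $p>0$. The part of $\rho$ where $\rho\le K$ contributes at most $CK$ to $\int\log^+(1/d)\rho$. The remaining part $\rho_2$ has mass $\eta\le C/\log K$. If $\eta>0$, Jensen's inequality gives
$$\exp\Big(p\int\log^+\frac1{d(x,y)}\,\rho_2(y)\Big)\le\int\max\big(1,d(x,y)^{-p\eta}\big)\frac{\rho_2(y)}\eta .$$
The integral in $x$ is bounded once $K$ is so large that $p\eta\le n/2$. The second assertion holds because $x\mapsto W(x,\cdot)$ is continuous into $L^2$.

For (e), put $\sigma=T_\beta\rho\in L^2$. By the convexity of $E$, as $s\downarrow0$,
$$F_\beta(\rho+s(\sigma-\rho))\le F_\beta(\rho)-s\beta\int\rho\log\frac\rho\sigma+O(s^2).$$
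The integral is positive unless $\rho=\sigma$. So $\rho=\sigma\in L^2$, and $\rho$ is continuous and positive by (d). ∎

Next we describe blow-up. If $\rho\in\mathcal D$ and $\rho\le C\varepsilon^{-n}$, then splitting the integrals at $d=\varepsilon$ gives
$$|\nabla W\rho|\le \frac{C'}\varepsilon,\qquad\int\log^+\frac\varepsilon{d(x,y)}\,\rho(y)\le C'.\tag{2.6}$$
In particular, solutions are Lipschitz. Moreover, a uniformly bounded sequence of solutions at $\beta_k\to1$ has a subsequence converging uniformly to a solution at $1$.

Say that $\rho_k\in\mathcal D$ *bubbles* at points $x_k$ with scales $\varepsilon=\varepsilon_k\to0$ if $\varepsilon^n\rho_k(\exp_{x_k}\varepsilon\xi)$ converges locally uniformly to some $b_\lambda$, and
$$\rho_k\le C\varepsilon^{-n}(1+r/\varepsilon)^{-2n+1/2},\qquad r=d(x_k,\cdot).\tag{2.7}$$
In the preceding paragraph and the next two results, the metric and kernel may depend on $k$, provided the metrics converge in $C^\infty$ and the functions $h$ converge uniformly with bounded Lipschitz constants. All constants are then uniform in $k$.

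**Lemma 2.6: The energy of a bubble.** *If $\rho_k$ bubbles, then $F(\rho_k)\to F_*$, and for large $k$,*
$$\int r\rho_k\le C\varepsilon,\qquad\langle d^2\rangle_{\rho_k}\ge c\,\varepsilon^2 .$$
*If $n\ge3$, then also $\int r^2\rho_k\le C\varepsilon^2$.*

**Proof.** The upper bounds follow from (2.7), and the lower bound from the convergence to $b_\lambda$. Write
$$F(\rho_k)=\int\rho_k\log(\varepsilon^n\rho_k)+n\langle\log(d/\varepsilon)\rangle_{\rho_k}+n\langle h\rangle_{\rho_k}.$$
The last term is $O(\varepsilon)$. Restricted to $B(x_k,S\varepsilon)$, the first two terms converge to the corresponding integrals for $b_\lambda$ over the ball of radius $S$. What is left tends to zero as $S\to\infty$, uniformly in $k$. This follows from (2.6), (2.7), the bound $s|\log s|\le Cs^{3/4}$ for bounded $s$, and
$$|\log(d/\varepsilon)|\le\log^+(\varepsilon/d)+\log(1+r(x)/\varepsilon)+\log(1+r(y)/\varepsilon).\qquad∎$$

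The function $q_k$ in the next result is needed only in Section 3.

**Proposition 2.7: Blow-up.** *Let $\beta_k\to1$, and let $\rho_k\in\mathcal D$ be positive and continuous, with*
$$\beta_k\log\rho_k+2nW\rho_k+q_k=\text{constant},\qquad q_k\ge0 .$$
*Suppose that $\max\rho_k=\rho_k(x_k)=\varepsilon^{-n}\to\infty$, and that $\sup_{B(x_k,R\varepsilon)}q_k\to0$ for every $R$. Then $\rho_k$ bubbles. If $q_k\equiv0$, then also $F_{\beta_k}(\rho_k)\to F_*$.*

**Proof.** Put $v_k=W\rho_k-W\rho_k(x_k)$, so that
$$\beta_k\log(\varepsilon^n\rho_k)=-2nv_k-q_k+q_k(x_k).\tag{2.8}$$
The functions $f_k(\xi)=\varepsilon^n\rho_k(\exp_{x_k}\varepsilon\xi)$ are at most $1$, and $f_k(0)=1$. By (2.6) and (2.8), a subsequence converges locally uniformly to a positive continuous $f$ with $\int f\le1$.

Let $x=\exp_{x_k}\varepsilon\xi$ and $S\ge2|\xi|$. The function $h$ contributes $O(\varepsilon|\xi|)$ to $v_k(x)$. For $r(y)\ge S\varepsilon$ we have $|\log(d(x,y)/r(y))|\le2|\xi|/S$. Letting $k\to\infty$ and then $S\to\infty$ gives
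$$v_k(x)\to\int\log\frac{|\xi-\zeta|}{|\zeta|}\,f(\zeta)\,d\zeta .$$
By Theorem 2.4, $f$ is the function $b_\lambda$ with $b_\lambda(0)=1$. Hence the whole sequence converges.

To prove (2.7), let $\eta=1/(16n)$. Fix $S$ such that $B(x_k,S\varepsilon)$ has mass at least $1-\eta$ for large $k$. Suppose $D=r(x)/\varepsilon\ge2S$. For $y$ in this ball,
$$\log\frac{d(x,y)}{r(y)}\ge\log\frac D{2S}.$$
For other $y$, the inequality $r(y)\le D\varepsilon+d(x,y)$ gives
$$\log\frac{d(x,y)}{r(y)}\ge-\log(1+D)-\log^+\frac\varepsilon{d(x,y)} .$$
By (2.6), $v_k(x)\ge(1-2\eta)\log D-C$. Since $2n(1-2\eta)=2n-\frac14$ and $q_k\ge0$, equation (2.8) yields (2.7). For $D\le2S$ the bound is trivial.

Now suppose $q_k\equiv0$. We use a Pohozaev identity. Take vector fields $X$, bounded in $C^2$ uniformly in $k$, with $X(x_k)=0$ and $\nabla X(x_k)=\mathrm{Id}$. Differentiating (2.3) along $X$, integrating against $\rho_k$ and symmetrizing gives
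$$\beta_k\int\rho_k\operatorname{div}X=n\iint\big(X(x)\cdot\nabla_xW+X(y)\cdot\nabla_yW\big)\rho_k(x)\rho_k(y).$$
The integrals converge absolutely because $|\nabla W|\le C/d$.

For almost every $(x,y)$, the first variation formula shows that $X(x)\cdot\nabla_x\log d+X(y)\cdot\nabla_y\log d$ is the mean of $g(\nabla_eX,e)$ along the minimizing geodesic, where $e$ is its unit tangent. This mean is $1+O(r(x)+r(y))$. The terms from $h$ are $O(r(x)+r(y))$, and $\operatorname{div}X=n+O(r)$. Hence
$$|\beta_k-1|\le C\int r\rho_k\le C\varepsilon .$$
Since $|E(\rho_k)|\le n\log(1/\varepsilon)+C$, we get $(\beta_k-1)E(\rho_k)\to0$. Lemma 2.6 finishes the proof. ∎

For $p\in M$, let $b_{p,\varepsilon}\in\mathcal D$ be proportional to $(\varepsilon^2+d(p,\cdot)^2)^{-n}$. Every sequence of these with $\varepsilon\to0$ bubbles. So
$$F(b_{p,\varepsilon})\to F_*\quad\text{as }\varepsilon\to0,\text{ uniformly in }p.\tag{2.9}$$
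We can now recover the theorem of [Ok1] for the kernels (2.1).

**Proposition 2.8.** *The infimum of $F$ on $\mathcal D$ is finite and at most $F_*$. If it is less than $F_*$, it is attained.*

**Proof.** The upper bound follows from (2.9). For $\beta>1$, Lemma 2.5 gives a minimizer of $F_\beta$, which is a solution at $\beta$. As $\beta\downarrow1$, $\min F_\beta$ decreases to $\inf F$. If the minimizers are uniformly bounded along a sequence, a subsequence converges to a minimizer of $F$. Otherwise Proposition 2.7 gives $\inf F=F_*$. ∎

Let $\mathcal P$ be the set of positive continuous elements of $\mathcal D$, with the uniform topology.

**Lemma 2.9: A descent flow.** *For $\beta>1$, the equation $\partial_s\rho=T_\beta\rho-\rho$ defines a continuous semiflow $\Theta_s$ on $\mathcal P$ for all $s\ge0$. The functional $F_\beta$ does not increase along it. Every trajectory has a limit point which is a solution at $\beta$.*

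**Proof.** The map $T_\beta$ is locally Lipschitz on $C(M)$. The local solution satisfies
$$\rho_s=e^{-s}\rho_0+\int_0^se^{s'-s}\,T_\beta\rho_{s'}\,ds',\tag{2.10}$$
so it stays in $\mathcal P$. Also
$$\frac d{ds}F_\beta(\rho_s)=-\beta\int(\rho_s-T_\beta\rho_s)(\log\rho_s-\log T_\beta\rho_s)\le0,$$
with equality only at solutions.

By Lemma 2.5(a), $E(\rho_s)$ is bounded. By Lemma 2.5(d) and (2.10), $\rho_s$ is bounded in $L^2$. Using (d) again, $T_\beta\rho_s$ stays in a compact subset of $\mathcal P$. The closed convex hull of this set and $\rho_0$ is a compact subset of $\mathcal P$, and it contains the trajectory by (2.10). So the trajectory is global. Its limit set is nonempty and invariant, and $F_\beta$ is constant there. That set therefore consists of solutions. ∎

**Proof of Theorem 1.** If $F$ attains its infimum on $\mathcal D$, the minimizer is a solution at $1$ by Lemma 2.5(e). Suppose that it does not. Then $\inf F=F_*$ by Proposition 2.8.

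Embed $M$ in a Euclidean space, and let $\pi$ be the retraction onto $M$ from an open tubular neighborhood $\mathcal N$. Put $c(\rho)=\int x\,\rho(x)$. There is $\delta>0$ such that
$$F(\rho)<F_*+\delta\quad\Longrightarrow\quad c(\rho)\in\mathcal N .\tag{2.11}$$
Indeed, otherwise some minimizing sequence converges weakly to a measure with barycenter outside $\mathcal N$. This measure is not a point mass, so parts (c) and (b) of Lemma 2.5 produce a minimizer.

By (2.9) we can fix $\varepsilon$ so small that $b_p=b_{p,\varepsilon}$ satisfies $F(b_p)<F_*+\delta/2$ for all $p$. We also take $\varepsilon$ so small that $p\mapsto\pi c(b_p)$ is close to the identity, and hence homotopic to it. For all $\beta>1$ close enough to $1$, we have $F_\beta(b_p)<F_*+\delta$ for all $p$. For such $\beta$ define
$$\rho_{p,a}=(1-a)b_p+a,\qquad K_s=\{(p,a)\in M\times[0,1]:\ F_\beta(\Theta_s\rho_{p,a})\ge F_*+\delta\}.$$
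The sets $K_s$ are compact and decrease with $s$.

Suppose some $K_s$ is empty. Since $F\le F_\beta$, (2.11) shows that $(p,a)\mapsto\pi c(\Theta_s\rho_{p,a})$ is defined. It is a homotopy from $p\mapsto\pi c(\Theta_sb_p)$ to a constant map. Likewise $\pi c(\Theta_{s'}b_p)$, $0\le s'\le s$, joins this map to $p\mapsto\pi c(b_p)$. So $M$ is contractible, which contradicts $H_n(M;\mathbb Z_2)\ne0$.

Hence some $(p,a)$ lies in every $K_s$. By Lemma 2.9 there is a solution $\rho_\beta$ at $\beta$ with
$$F_\beta(\rho_\beta)\ge F_*+\delta .$$
The number $\delta$ does not depend on $\beta$. By Proposition 2.7, the $\rho_\beta$ are therefore uniformly bounded as $\beta\downarrow1$. A subsequence converges to a solution $\rho$ at $1$ with $F(\rho)\ge F_*+\delta$.

In both cases we have a solution at $1$. For the kernel of $A$, equation (2.3) reads
$$\log\rho=\frac n\gamma\,(2A^{-1}\rho-m)+\text{constant}.$$
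Since $m$ is smooth and $A^{-1}$ gains $n$ derivatives in Hölder spaces, $\rho$ is smooth. The theorem now follows from Proposition 2.1 and (2.4). In the second case, smooth uniform approximations of $b_{p,\varepsilon}$ show that the infimum of $\mathcal M$ is zero. ∎

## Section 3. The Proof of Theorem 2.

On a long product, the kernel $W$ contains a large quadratic term in the circle direction. We show that for $n\ge3$ such a term outweighs any bounded second order error. The first step is to check that $W-\log d$ is an error of this kind.

**Proposition 3.1: The kernel for the GJMS operator.** *Let $n\ge4$ be even and let $P_g$ be admissible. Then $|h_g|\le Cd^2$. If $g_k\to g$ in $C^\infty$, then $P_{g_k}$ is admissible for large $k$, the functions $h_{g_k}$ are uniformly Lipschitz, and $\sup|h_{g_k}-h_g|/d^2\to0$.*

**Proof.** We show that $q_1=0$ and $p_2=0$ in (2.2). The operator $P$ is natural. So in normal coordinates at $x$, its Taylor expansion is
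$$P_0+P_2+P_3+\cdots,$$
where $P_j$ lowers homogeneity by $n-j$. Here $P_0$ is the Euclidean operator $\Delta^{n/2}$, and $P_2$ depends linearly on the curvature tensor at $x$. Insert the expansion of $G(x,\exp_xz)$ into $PG=\delta_x-1/V$ and compare degrees.

The term of degree one is annihilated by $P_0$ for $z\ne0$. This also holds as distributions, since a distribution supported at $0$ has no part of degree greater than $-n$. By elliptic regularity the term is smooth, hence linear. So $q_1$ is linear. It is also even, so $q_1=0$.

The term $u$ of degree two, including its logarithmic part, satisfies $P_0u=\gamma P_2\log|z|$. By the same reasoning, this equation determines $u$ up to a polynomial. Thus $p_2(x,\cdot)$ is a linear $O(n)$-equivariant function of the curvature tensor. By Weyl's theorem on invariants, it is a combination of $\operatorname{Ric}$ and $\operatorname{Scal}\cdot g$ at $x$.

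Choose $\hat g=e^{2w}g$ whose Ricci tensor vanishes at $x$. Then $h_{\hat g}(x,\cdot)=O(d^2)$. Measuring short geodesics of each metric in the other gives
$$\log d_{\hat g}(x,y)=\log d(x,y)+\tfrac12(w(x)+w(y))+O(d^2).$$
By Proposition 2.1, $h_{\hat g}-h_g=O(d^2)$. Hence $p_2(x,\cdot)=0$ for $g$ as well, and
$$h_g(x,\exp_xz)=q_2(x,z)+O(|z|^{5/2}).$$

Zero is a simple eigenvalue of $P_g$, and $P_{g_k}1=0$. So $P_{g_k}$ is admissible for large $k$. The parametrix and its smoothing remainder depend continuously on the metric. Hence the terms $q_2$ converge, the remainder estimates and Lipschitz bounds are uniform, and $h_{g_k}\to h_g$ uniformly. On $\{d\le\delta\}$ we get $|h_{g_k}-h_g|\le(o(1)+C\delta^{1/2})d^2$, and on $\{d\geq\delta\}$ we use the uniform convergence. Let $k\to\infty$ and then $\delta\to0$. ∎

Write $M_L=(\mathbb R/L\mathbb Z)\times N$, and let $t$ be the coordinate on the circle.

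**Proposition 3.2: A logarithmic HLS inequality with confinement in one direction.** *Let $N$ be any closed connected Riemannian manifold of dimension $n-1\ge2$, and put $\Phi=e^{2\pi it}$ on $M_1$. For every $K\geq 0$ there is $\Lambda>0$ such that all $\rho\in\mathcal D$ on $M_1$ satisfy*
$$E(\rho)+n\big\langle\log d-Kd^2+\Lambda|\Phi(x)-\Phi(y)|^2\big\rangle_\rho\ \ge\ F_* .$$

**Proof.** Let $W=\log d-Kd^2$, with functional $F$. Let $I(\Lambda)$ be the infimum of the left side. By Proposition 2.8 it is finite and at most $F_*$. It is nondecreasing, so it converges as $\Lambda\to\infty$.

Suppose $I(\Lambda)<F_*$ for all $\Lambda$. Then there are minimizers $\rho=\rho_\Lambda$. Put
$$z=\int\Phi\rho,\qquad\sigma^2=\int|\Phi-z|^2\rho=1-|z|^2 .$$
Then $I(\Lambda)=F(\rho)+2n\Lambda\sigma^2$. Testing $I(\Lambda/2)$ with $\rho$ gives
$$n\Lambda\sigma^2\le I(\Lambda)-I(\Lambda/2)\to0 .\tag{3.1}$$
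By Lemma 2.5(e),
$$\log\rho+2nW\rho+q=\text{constant},\qquad q=2n\Lambda|\Phi-z|^2 .$$
Let $\max\rho=\rho(x_0)=\varepsilon^{-n}$. Constants below do not depend on $\Lambda$. Integration by parts and (2.6) give
$$2\pi|z|=\Big|\int(\Phi-z)\,\partial_t\rho\Big|\le C\int|\Phi-z|\Big(\frac1\varepsilon+\Lambda|\Phi-z|\Big)\rho\le\frac{C\sigma}\varepsilon+C\Lambda\sigma^2 .$$
Since $|z|\to1$, we obtain from (3.1) that
$$\varepsilon\le C\sigma,\qquad\Lambda\varepsilon^2\to0 .\tag{3.2}$$

We check the hypothesis on $q$ in Proposition 2.7. The function $q$ depends only on $t$, and $|q''|\le C\Lambda$. So $q\le q(x_0)+C\Lambda\varepsilon^2$ on the half of $B(x_0,\varepsilon)$ where $q'(t_0)(t-t_0)\le0$. By (2.6), $\rho\ge c\varepsilon^{-n}$ there, so this ball has mass bounded below. Since $\int q\rho=2n\Lambda\sigma^2\to0$, the infimum of $q$ on the ball tends to zero. The function $\sqrt q$ has Lipschitz constant at most $C\sqrt\Lambda$. By (3.2), $q\to0$ uniformly on $B(x_0,R\varepsilon)$ for each $R$. Hence $\rho_\Lambda$ bubbles as $\Lambda\to\infty$ along the integers.

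We claim that
$$F(\rho)\ge F_*-C\varepsilon^2 .\tag{3.3}$$
Let $J$ be the Jacobian of $\exp_{x_0}$. Define a probability density $f$ on $\mathbb R^n$ by $f=J\cdot\rho\circ\exp_{x_0}$ inside the tangential cut locus, and $f=0$ outside. Since $\log J\le Cr^2$, Lemma 2.6 gives
$$\int f\log f\le E(\rho)+C\varepsilon^2 .$$
Let $\xi,\zeta$ be the preimages of $x,y$, and fix a small $r_0>0$. If $r(x),r(y)\le r_0$, then
$$\log|\xi-\zeta|-\log d(x,y)\le C(r(x)^2+r(y)^2).$$
For all other pairs, this difference is at most the integrable function $\log(C/d(x,y))$, and by (2.7) $\rho\le C\varepsilon^{n-1/2}\le C\varepsilon^2$ at one of the two points. Finally $\langle d^2\rangle_\rho\le C\varepsilon^2$. Theorem 2.3 applied to $f$ now gives (3.3).

By (3.2) and (3.3),
$$F_*>I(\Lambda)\ge F_*+(2n\Lambda-C)\sigma^2,$$
which is false for large $\Lambda$. ∎

Let $\Pi$ denote averaging over $N$. It is the orthogonal projection onto functions of $t$.

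**Lemma 3.3: A spectral gap.** *Let $N$ be as in Theorem 2. On $M_L$ the operator $P$ commutes with $\Pi$, and equals $(-\partial_t^2)^{n/2}$ on functions of $t$. On $\ker\Pi$ it satisfies $P\ge c>0$, with $c$ independent of $L$.*

**Proof.** If $N$ is Ricci-flat, so is $M_L$. Then $P=\Delta^{n/2}$ by [Go], and we take $c=\lambda_1(N)^{n/2}$.

For $n=4$,
$$\int uPu=\int(\Delta u)^2+\tfrac23\operatorname{Scal}|\nabla u|^2-2\operatorname{Ric}(\nabla u,\nabla u).$$
Multiply the length of the Hopf fibers of the unit $S^3$ by $\kappa$. The resulting Berger metric has Ricci eigenvalues $2\kappa^2$ on the fibers and $4-2\kappa^2$ horizontally, and $\operatorname{Scal}=8-2\kappa^2$. For $\kappa=2$, the vertical and horizontal Laplacians have joint eigenvalues
$$a=j^2/4,\qquad b=l(l+2)-j^2\ge2l,\qquad j=-l,-l+2,\dots,l .$$
The eigenvalues of $P$ on $M_L$ are therefore
$$(\nu^2+a+b)^2-16a+8b,\qquad\nu\in(2\pi/L)\mathbb Z .$$
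Functions of $t$ correspond to $l=0$. For $l=1$ we have $8b-16a=12$. For $l\ge2$ we have $(a+b)^2\ge4ab\ge16a$. So we can take $c=12$. ∎

**Proposition 3.4: Long products.** *Let $N$ be as in Theorem 2. For large $L$, the functional of $P$ on $M_L$ satisfies*
$$F(\rho)\ge F_*+n\langle d^2\rangle_\rho\qquad\text{for all }\rho\in\mathcal D .$$

**Proof.** Let $\tau=\tau(x,y)$ be the distance between the circle coordinates of $x$ and $y$. We first show that, with positive constants independent of $L\ge1$,
$$W_L\ge\log\min(d,1)-C_0\min(d,1)^2+c_0L^{n-3}\tau^2 .\tag{3.4}$$
By Lemma 3.3 the Green function splits as $G_L=G_L^0+G_L^\perp$, where
$$G_L^0=\frac1{L\operatorname{vol}N}\sum_{j\ne0}\Big(\frac L{2\pi|j|}\Big)^n\cos\frac{2\pi j\tau}L ,$$
and $G_L^\perp(\cdot,y)$ is the solution of $Pu=\delta_y-\Pi\delta_y$ with $\Pi u=0$. The kernel $G_L^0$ is $C^2$ because $n\ge4$, and it is smooth where $\tau\neq0$.

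Let $\chi$ be a smooth cutoff equal to $1$ on $[0,\frac18]$ and $0$ on $[\frac14,\infty)$. By translation invariance, $\Gamma=\chi(\tau)G_1^\perp$ defines a symmetric kernel on every $M_L$. It satisfies
$$P_x\Gamma=\delta_y-\Pi\delta_y+S,$$
where $S$ is smooth, independent of $L$, supported in $\tau\le\frac14$, and $\Pi_xS=0$. Put $R_L=G_L^\perp-\Gamma=-P_x^{-1}S$. The spectral gap bounds $R_L(\cdot,y)$ and its $y$-derivatives in $L^2$, uniformly in $L$. Local elliptic estimates then bound $R_L$ in $C^2(M_L\times M_L)$, uniformly in $L$.

For a symmetric $C^2$ kernel $R$, put
$$[R](x,y)=\tfrac12\big(R(x,x)+R(y,y)\big)-R(x,y).$$
This vanishes on the diagonal together with its first derivatives, so $|[R]|\le C\|R\|_{C^2}\min(d,1)^2$. For $\tau\le\frac18$, Proposition 3.1 on $M_1$ gives
$$\gamma W_L-[G_L^0]=\gamma W_1-[G_1^0]+[R_L]=\gamma\log d+O(d^2).$$
For $\tau\ge\frac18$ the left side is uniformly bounded. Each term in the series for $[G_L^0]$ is nonnegative, and the terms $j=\pm1$ give
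$$[G_L^0]\ge cL^{n-1}\big(1-\cos(2\pi\tau/L)\big)\ge c'L^{n-3}\tau^2 .$$
This proves (3.4).

Now we transfer $\rho$ to $M_1$. Choose the origin of the circle so that, with $t\in[-L/2,L/2]$,
$$\int t^2\rho\le\langle\tau^2\rangle_\rho .$$
This is possible because the right side is an average of the left side over choices of origin. For $L>1$ there is $\alpha\in(0,\pi)$ with $\int_{-L/2}^{L/2}e^{-\alpha t^2}dt=1$. Map $\mathbb R/L\mathbb Z$ onto $\mathbb R/\mathbb Z$ with derivative $e^{-\alpha t^2}$, and use the identity on $N$. Let $\rho'$ be the image of $\rho$. Then
$$E(\rho')=E(\rho)+\alpha\int t^2\rho\le E(\rho)+\pi\langle\tau^2\rangle_\rho .$$
If $d'$ is the distance between the images $x',y'$ of $x,y$, then
$$d'\le d,\qquad d^2\le d'^2+\tau^2,\qquad|\Phi(x')-\Phi(y')|\le2\pi\tau .$$
Also $\log\min(d,1)\ge\log d'-d'^2$. So (3.4) gives
$$W_L-d^2\ge\log d'-(C_0+2)d'^2+(c_0L^{n-3}-C_0-1)\tau^2 .$$
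Take $\Lambda$ from Proposition 3.2 with $K=C_0+2$. When $c_0L^{n-3}\ge C_0+1+\pi+4\pi^2\Lambda$, that proposition applied to $\rho'$ gives the result. ∎

**Proof of Theorem 2.** Fix $L$ as in Proposition 3.4, and let $g$ be the product metric. By Lemma 3.3 and the continuity of eigenvalues, $P$ is admissible and nonnegative for all metrics near $g$.

Suppose that $g_k\to g$ in $C^\infty$, and that each $g_k$ has a conformal metric with $\mathcal M\le0$. Let $F^k$ be the functional of $g_k$. Either that conformal metric minimizes $F^k$, or Proposition 2.8 applies. In both cases $F^k$ has a minimizer $\rho_k$, with $F^k(\rho_k)\le F_*$.

If a subsequence of the $\rho_k$ were uniformly bounded, it would have a uniform limit point $\rho$ with $F(\rho)\le F_*$. This contradicts Proposition 3.4. So by Propositions 3.1 and 2.7, $\rho_k$ bubbles at points $x_k$ with scales $\varepsilon\to0$.

Identify normal coordinates for $g$ and $g_k$ at $x_k$, using frames whose difference tends to zero, and patch this map to the identity with a cutoff. This gives diffeomorphisms which fix $x_k$ and tend to the identity in $C^\infty$. After pulling back $g_k$ and $\rho_k$ by them, we still have $g_k\to g$, and now
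$$|g_k-g|\le\eta_kr^2,\qquad\eta_k\to0 .$$
Define $\rho_k'$ by $\rho_k'\,dV_g=\rho_k\,dV_{g_k}$. The two entropies differ by at most $C\eta_k\int r^2\rho_k$. A minimizing geodesic from $x$ to $y$ in either metric stays within $C(r(x)+r(y))$ of $x_k$, so
$$|\log d_{g_k}-\log d_g|\le C\eta_k(r(x)+r(y))^2 .$$
Also $|h_{g_k}-h_g|\le o(1)d^2$ by Proposition 3.1. Lemma 2.6 and Proposition 3.4 now give
$$F^k(\rho_k)\ge F(\rho_k')-o(\varepsilon^2)\ge F_*+c\varepsilon^2-o(\varepsilon^2)>F_*$$
for large $k$. This contradiction proves that $\mathcal U$ exists.

When $N$ is the scalar-flat Berger sphere, $\mathcal U$ contains the products with $\kappa$ slightly less than $2$. These have positive scalar curvature. ∎

**Proof of Corollary 3.** Use the given unit volume conformal metric as the background metric, and let $p$ be a maximum point of $m$. By Theorem 2,
$$m(p)\ge\int m>\gamma F_*/n .$$
From the definition of $W$,
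$$E(\rho)-\frac n\gamma\int\rho P^{-1}\rho=F(\rho)-\frac n\gamma\int m\rho .$$
For $\rho=b_{p,\varepsilon}$, the right side tends to $F_*-nm(p)/\gamma<0$ by (2.9). So it is negative for some smooth positive $\rho\in\mathcal D$.

Put $\psi=(2n/\gamma)P^{-1}\rho$. Then $\int\psi=0$, and $\log\int e^\psi\ge\int\psi\rho-E(\rho)$ by Jensen's inequality. Since $n!\,\omega_n=2n/\gamma$, the left side of (1.1) is at most
$$E(\rho)-\frac n\gamma\int\rho P^{-1}\rho<0 .\qquad∎$$

The dimension enters the proof of Theorem 2 in two essential places. The density $b_\lambda$ has finite second moment only for $n>2$, and the coefficient $L^{n-3}$ in (3.4) grows only for $n>3$. Both fail for surfaces, in agreement with [Ok2] and [Ok3].
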